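\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,latexsym}
\usepackage[title]{appendix}
\usepackage[a4paper,left=3cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\mS}{{\mathcal S}}
\newcommand{\mV}{{\mathcal V}}

\title{Binary matrices with the determinant \\ or the invariant factors prescribed}
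\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The determinant spectrum problem asks which integers are determinants of $n\times n$ matrices with entries $0$ and $1$. The largest such determinant, $D(n)$, grows like $(\sqrt n/2)^n$, whereas the longest interval of determinants that we know of in the literature has length of order $2^n/n$. This work closes the gap up to a quasi-polynomial factor: for an absolute constant $C$, every integer of absolute value at most $D(n)\exp(-C\log^2 n)$ is such a determinant. The result does not depend on the Hadamard conjecture. It implies that both the first missing value and the number of distinct values are $(\sqrt n/2)^ne^{o(n)}$. More generally, all the invariant factors can be prescribed: every abelian group with $\rho$ generators and order at most $D(n)\exp(-C\rho\log^2 n)$ is the cokernel of an $n\times n$ binary matrix. We also find the least size of a binary matrix with a given finite cokernel, up to a constant factor for all groups, and asymptotically when the number of generators is negligible compared with that size. The corresponding results for matrices with entries $\pm1$ follow.
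\end{abstract}

\medskip

{\bf \small AMS classification codes (2020).} {\small 05B20, 15A15, 15A21, 15A29, 15B34, 15B36}

\section{Introduction}

\textit{Binary matrices} are matrices with entries in $\{0,1\}$, and \textit{sign matrices} are matrices with entries in $\{-1,1\}$. Their determinants have been studied since the work of Hadamard \cite{Ha93}, and the two cases are equivalent up to a power of $2$ \cite{Wi46}. These determinants appear in the theory of designs, as normalized volumes of simplices with vertices in the unit cube \cite{Zi00}, and in the theory of random matrices \cite{Vu21}.

The set $\mS(n)$ of determinants of $n\times n$ binary matrices is called the \textit{determinant spectrum}. Its largest element $D(n)$ has received the most attention, and it is classical that $D(n)=(\sqrt n/2)^ne^{o(n)}$. Much less is known about the other elements. The spectrum is an interval for $n\le 6$, but not for $n=7$ \cite{Cr90,Me71}, and it has been computed for a few larger sizes \cite{Or05,Zi06}. Let $\gamma(n)$ be the least positive integer that is not in $\mS(n)$. \v{Z}ivkovi\'c \cite{Zi06}, who also listed the Smith forms of small binary matrices, proved a lower bound for $\gamma(n)$ that grows like the Fibonacci numbers. Shah \cite{Sh22} improved it to $\gamma(n)\geq c\,2^n/n$, which is the best bound of which we are aware. These results leave open whether $\gamma(n)$, or even the cardinality $|\mS(n)|$, grows faster than exponentially. The question about the cardinality also arises in the study of random sign matrices \cite{Vu21}.

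We consider the following problems:
\begin{itemize}
\item[(P1)] construct an $n\times n$ binary matrix with prescribed invariant factors, when their product is allowed to be nearly as large as $D(n)$.
\item[(P2)] find the growth of $\gamma(n)$ and of $|\mS(n)|$.
\item[(P3)] find the growth of the least size of a binary matrix whose invariant factors different from $1$ are prescribed.
\end{itemize}
Our solution of (P1) gives
$$
D(n)\exp(-C\log^2n)<\gamma(n)\leq D(n)+1,
$$
and so it answers (P2) up to a quasi-polynomial factor. The comparison is with the true maximum $D(n)$, although the value of $D(n)$ is unknown for most $n$. We do not describe $\mS(n)$ exactly. Such a description would in particular decide the Hadamard conjecture.

The method comes from an inverse problem for polynomial matrices. Baraga\~na, Dopico, Marcaida and Roca \cite{BDMR25} construct polynomial matrices with given degree, invariant factors, and column and row spaces. They write the unknown matrix as $K(s)E(s)L(s)$, where the outer factors are minimal bases. These factors can be completed to unimodular matrices, so the square core $E(s)$ carries all the invariant factors, and the constraint on the degree becomes a constraint on a rescaling of the core \cite[Theorem 4.5]{BDMR25}. They then take a triangular core with the right invariant factors, following \cite{Sa80}, and make its entries small by Euclidean division \cite[Proposition 5.9]{BDMR25}. We follow this plan over $\ZZ$, with the absolute value in the place of the degree. The outcome is Theorem \ref{thm.core}, which changes the invariant factors of a binary matrix by means of a border.

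The width of that border is proportional to the number of invariant factors different from $1$, and a matrix of maximal determinant may have many of them. The main new step is Proposition \ref{prop.few}: at a quasi-polynomial cost in the determinant, this number can be made bounded. Its proof keeps a list of the primes modulo which the rank has dropped while the rows are exposed one by one. Nguyen and Wood \cite{NW22} used this device for matrices with independent entries. The determinant of a uniformly random binary matrix is typically exponentially smaller than $D(n)$, so we perturb an extremal matrix instead, with an amount of noise that increases from row to row.

Section \ref{sec.prelim} fixes the notation and collects the basic tools, and Section \ref{sec.problems} states the problems precisely. The bordering construction is developed in Section \ref{sec.fact}. Problems (P1), (P2) and (P3) are answered in Theorems \ref{thm.main}, \ref{thm.spectrum} and \ref{thm.size} of Section \ref{sec.main}. Section \ref{sec.sign} treats sign matrices, and Section \ref{sec.concl} lists some questions that remain. A probabilistic lemma is proved in Appendix \ref{sec.app}.

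\section{Preliminaries}\label{sec.prelim}

Logarithms are natural unless a base is shown, and all implied constants are absolute. We write $e_1,e_2,\dots$ for the canonical vectors, $J$ for a matrix of ones, and $\|X\|$ for the largest absolute value of an entry of $X$. If $p$ is a prime and $X$ is an integer matrix, $\rank_pX$ and $\ker_pX$ are the rank and the right null space of $X$ over the field $\FF_p$ with $p$ elements. The \textit{support} $\supp w$ of a vector is the set of positions of its nonzero entries, and its \textit{weight} is $|\supp w|$. The support of a subspace is the union of the supports of its vectors.

\subsection{Equivalence of integer matrices}

The facts in this subsection can be found in \cite{Ne72}. A square integer matrix is \textit{unimodular} if its determinant is $\pm1$. Two integer matrices are \textit{equivalent} if one is obtained from the other by multiplication by unimodular matrices on both sides. A nonsingular $A\in\ZZ^{n\times n}$ is equivalent to a unique $\diag(s_1,\dots,s_n)$ with positive integers $s_1\mid\dots\mid s_n$, the \textit{invariant factors} of $A$. They are also those of $A^T$. The \textit{cokernel} of $A$ is the group
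$$
\coker A=\ZZ^n/A\ZZ^n\cong \ZZ/s_1\ZZ\oplus\dots\oplus\ZZ/s_n\ZZ,
$$
which has order $|\det A|$. Prescribing the invariant factors different from $1$ is the same as prescribing the cokernel up to isomorphism.

Let $\rho(G)$ be the least number of generators of a finite abelian group $G$. Then $\rho(\coker A)$ is the number of invariant factors of $A$ different from $1$, and
\begin{equation}\label{eq.rho}
\rho(\coker A)=\max_p\,(n-\rank_pA).
\end{equation}
Since $A\oplus I$ has the same cokernel as $A$, the cokernel of a binary matrix is also the cokernel of binary matrices of all larger sizes.

\subsection{Binary matrices with maximal determinant}

The last observation, the expansion along a row, and Hadamard's inequality give
\begin{equation}\label{eq.D}
D(n-1)\leq D(n)\leq nD(n-1),\qquad D(n)\leq n^{n/2}.
\end{equation}

\begin{theorem}[{\rm \cite{Ha93,Pa33,Wi46}}]\label{thm.HP}
For every $n$, $D(n)\leq 2^{-n}(n+1)^{(n+1)/2}$. Equality holds if $n$ is a prime congruent to $3$ modulo $4$.
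\end{theorem}

By the prime number theorem for progressions with its classical error term \cite[Chapter 20]{Da00}, the largest prime $q\leq n$ with $q\equiv3\pmod 4$ satisfies $n-q=o(n/\log n)$. As $D(n)\geq D(q)$, Theorem \ref{thm.HP} yields
\begin{equation}\label{eq.Dasym}
D(n)=(\sqrt n/2)^n\,e^{o(n)}.
\end{equation}

\subsection{From integer matrices to binary matrices}

Large entries can be removed by introducing auxiliary variables, as in the standard simulation of computations by determinants \cite{Va79}. We need a version that preserves the cokernel.

\begin{definition}
{\rm A \textit{program with $h$ steps} in the variables $x=(x_1,\dots,x_N)^T$ is a list of linear forms $f_1,\dots,f_{N+h}$, its \textit{members}, such that $f_i=x_i$ for $i\leq N$ and
$$
f_i=-\sum_{j\in I_i}f_j,\qquad I_i\subseteq\{1,\dots,i-1\},\qquad N<i\leq N+h.
$$
Members in different positions are regarded as different. A linear form is \textit{available} if it is the sum of a set of members, possibly empty.}
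\end{definition}

If $f$ is available, then $-f$ can be appended to the program in one step, and $f$ in two steps.

\begin{lemma}\label{lem.program}
Let $M\in\ZZ^{N\times N}$. If all the entries of $Mx$ are available in a program with $h$ steps, then $M\oplus I_h$ is equivalent to a binary matrix.
\end{lemma}

{\bf Proof.} Let $z=(f_{N+1},\dots,f_{N+h})^T$. The steps of the program say that $Yx+(I_h+T)z=0$, where $Y$ and $T$ are binary and $T$ is strictly lower triangular. By hypothesis, $Mx=Ax+Xz$ with $A$ and $X$ binary. Hence $M=A-X(I_h+T)^{-1}Y$ is the Schur complement of the unimodular block $I_h+T$ in the binary matrix
$\left[\begin{smallmatrix}A&X\\Y&I_h+T\end{smallmatrix}\right]$.
Block elimination over $\ZZ$ gives the result.
\hfill$\Box$

\begin{lemma}\label{lem.border}
Let $M=\left[\begin{smallmatrix}A&U\\V&W\end{smallmatrix}\right]\in\ZZ^{(n+g)\times(n+g)}$, where $A$ is an $n\times n$ binary matrix, $V$ has nonnegative entries, and $\|M\|<2^a$ for a positive integer $a$. Then $\coker M$ is the cokernel of a binary matrix of size $n+g+6ag$.
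\end{lemma}

{\bf Proof.} Call the variables $x_1,\dots,x_n,y_1,\dots,y_g$. If $f$ is a member, we can append $-f,-f,2f$ in three steps. Thus, after $3ag$ steps, all the forms $\pm2^ty_j$ with $0\leq t<a$ are members.

Write a row of $V$ as $v=\sum_{t<a}2^tv_t$, where the rows $v_t$ are binary. If $f$ is zero or an appended member, we can append
$$
-f,\qquad -(f+v_tx),\qquad 2f+v_tx
$$
in three steps. Starting from $f=0$ and taking $t=a-1,\dots,0$, we obtain the member $vx$ in $3a$ steps. Do this for the $g$ rows of $V$. By the binary expansions of the entries of $U$ and $W$, the form defined by each row of $M$ is now available, and Lemma \ref{lem.program} applies.
\hfill$\Box$

\section{Statement of the problems for binary matrices}\label{sec.problems}

We formulate the problems in terms of cokernels, which are always taken up to isomorphism.

\begin{problem}\label{prob.1}
Given $n$ and $\rho$, find a bound close to $D(n)$ such that every finite abelian group $G$ with $\rho(G)=\rho$ and order below that bound is the cokernel of an $n\times n$ binary matrix.
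\end{problem}

\begin{problem}\label{prob.2}
Find the growth of $\gamma(n)$ and $|\mS(n)|$ as $n\to\infty$. In particular, decide whether it is faster than exponential.
\end{problem}

\begin{problem}\label{prob.3}
For a finite abelian group $G$, let $\mu(G)$ be the least size of a square binary matrix with cokernel $G$. Find the growth of $\mu(G)$ as $|G|\to\infty$, with no restriction on $\rho(G)$.
\end{problem}

The central one is Problem \ref{prob.1}, since its case $\rho=1$ settles Problem \ref{prob.2}. Problem \ref{prob.3} needs a separate construction, which is less precise for groups with few generators but applies to all groups.

\section{Factorizations of integer matrices and a reduction of Problem \ref{prob.1}}\label{sec.fact}

In this section we reduce Problem \ref{prob.1} to finding a single binary matrix with a large determinant and few invariant factors different from $1$. The first result plays the role of \cite[Theorem 4.5]{BDMR25}. The invariant factors are those of a core $E$, and the size of the entries is governed by the rescaled core $EP^{-1}$.

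\begin{theorem}\label{thm.core}
Let $A$ be a nonsingular $n\times n$ binary matrix, $n\geq2$. Let $P,E\in\ZZ^{g\times g}$ be nonsingular matrices such that
$$
\coker P\cong\coker A\qquad\text{and}\qquad\|EP^{-1}\|\leq1.
$$
Then $\coker E$ is the cokernel of a binary matrix whose size lies between $n$ and $n+40g\log n$.
\end{theorem}

{\bf Proof.} Fix an isomorphism $\ZZ^g/P\ZZ^g\to\ZZ^n/A\ZZ^n$, and let the $j$th column of $U\in\ZZ^{n\times g}$ represent the image of $e_j$. After subtracting integer combinations of the columns of $A$, we may assume that the entries of $\Xi=A^{-1}U$ lie in $[0,1)$. Then those of $U=A\Xi$ lie in $[0,n]$.

The matrix $B=\begin{bmatrix}A&U\end{bmatrix}$ maps $\ZZ^{n+g}$ onto $\ZZ^n$, so $BR=I_n$ for some integer matrix $R$. For $y\in\ZZ^g$ we have $Uy\in A\ZZ^n$ if and only if $y\in P\ZZ^g$. Therefore, the columns of
$$
K=\begin{bmatrix}-\Xi\\I_g\end{bmatrix}P
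$$
form a basis of the lattice $\{z\in\ZZ^{n+g}:Bz=0\}$. It follows that $Q=\begin{bmatrix}R&K\end{bmatrix}$ is unimodular.

The integer matrix $Z=\begin{bmatrix}0&E\end{bmatrix}Q^{-1}$ satisfies $ZK=E$. This equality is preserved when we subtract from the rows of $Z$ integer combinations of the rows of $B$. Thus, writing $Z=\begin{bmatrix}V&W\end{bmatrix}$ with $V\in\ZZ^{g\times n}$, we may assume that the entries of $VA^{-1}$ lie in $[0,1)$. Then those of $V$ lie in $[0,n]$. Moreover, $ZK=E$ reads $(W-V\Xi)P=E$, and so
$$
\|W\|=\|EP^{-1}+V\Xi\|\leq n^2+1.
$$
The matrix $M=\left[\begin{smallmatrix}A&U\\V&W\end{smallmatrix}\right]$ has the factorization
$$
M=\begin{bmatrix}I_n&0\\ZR&I_g\end{bmatrix}\begin{bmatrix}I_n&0\\0&E\end{bmatrix}Q^{-1},
$$
whence $\coker M\cong\coker E$. Apply Lemma \ref{lem.border} with $a=\lfloor\log_2(n^2+1)\rfloor+1$, and note that $1+6a\leq12\log_2n+13\leq40\log n$.
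\hfill$\Box$

\medskip

We use two pairs $(P,E)$. The first has a triangular core and makes the cokernel cyclic. The second passes from a cyclic group to an arbitrary one. Its matrix $P$ is of the kind used in \cite{PS87} to approximate a lattice by one with a cyclic quotient.

\begin{lemma}\label{lem.cores}
\begin{enumerate}
\item[\rm (i)] Let $P=\diag(a_1,\dots,a_g)$, with $a_1,\dots,a_g$ positive integers. There exists $E\in\ZZ^{g\times g}$ such that $\coker E$ is cyclic of order $a_1\cdots a_g$ and $\|EP^{-1}\|\leq1$.
\item[\rm (ii)] Let $E=\diag(s_1,\dots,s_\rho)$, with $s_1\mid\dots\mid s_\rho$ positive integers, and let $\Delta\geq s_1\cdots s_\rho$ be an integer. There exists $P\in\ZZ^{\rho\times\rho}$ such that $\coker P$ is cyclic of order $\Delta$ and $\|EP^{-1}\|\leq1$.
\end{enumerate}
\end{lemma}

{\bf Proof.} For (i), obtain $E$ from $P$ by placing ones on the first superdiagonal. Then $\det E=a_1\cdots a_g$ and $\|EP^{-1}\|=1$. Deleting the first column and the last row of $E$ leaves a minor equal to $1$, so $\coker E$ is cyclic by \eqref{eq.rho}.

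For (ii), put $t_j=s_1\cdots s_{j-1}$, with $t_1=1$. Successive Euclidean divisions give $\Delta=\sum_{j=1}^\rho d_jt_j$, with integers $d_j$ such that $0\leq d_j<s_j$ for $j<\rho$. Let
$$
P=\begin{bmatrix}
s_1&&&d_1\\
-1&\ddots&&\vdots\\
&\ddots&s_{\rho-1}&d_{\rho-1}\\
&&-1&d_\rho
\end{bmatrix}.
$$
In $\coker P$, the first $\rho-1$ columns impose $e_j=t_je_1$, and then the last one imposes $\Delta e_1=0$. Hence $\coker P\cong\ZZ/\Delta\ZZ$.

Fix $k$ and let $c=P^{-1}e_k$. We must prove that $|s_jc_j|\leq1$ for all $j$. Note that $s_jt_k\leq s_\rho t_\rho\leq\Delta$. Multiplying $Pc=e_k$ on the left by $(t_1,\dots,t_\rho)$ gives $c_\rho=t_k/\Delta$, which settles the case $j=\rho$. For $j<\rho$, multiplying by $(t_1,\dots,t_j,0,\dots,0)$ gives
$$
t_{j+1}c_j+r_jc_\rho=\delta\,t_k,\qquad\text{where}\quad 0\leq r_j=\sum_{i\leq j}d_it_i<t_{j+1},
$$
and $\delta$ is $1$ if $k\leq j$ and $0$ otherwise. Thus
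$$
s_jc_j=\delta\,\frac{t_k}{t_j}-\frac{r_j}{t_{j+1}}\cdot\frac{s_jt_k}{\Delta}
$$
is the difference of two numbers in $[0,1]$.
\hfill$\Box$

\begin{corollary}\label{cor.reduction}
Let $A$ be a nonsingular $m\times m$ binary matrix, $m\geq2$, and let $g\geq\rho(\coker A)$ be a positive integer. Let $G$ be a nontrivial abelian group with $|G|\leq|\det A|$. If
$$
n\geq m+40\,(g+\rho(G))\log n,
$$
then $G$ is the cokernel of an $n\times n$ binary matrix.
\end{corollary}

{\bf Proof.} The group $\coker A$ is a direct sum of $g$ cyclic groups, some of them possibly trivial. Theorem \ref{thm.core} and Lemma \ref{lem.cores}-(i) give a binary matrix $A'$, of size at most $m+40g\log n\leq n$, whose cokernel is cyclic of order $\Delta=|\det A|$. Now apply Theorem \ref{thm.core} to $A'$, with the pair that Lemma \ref{lem.cores}-(ii) provides for the invariant factors of $G$. The resulting matrix has cokernel $G$ and size at most $n$.
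\hfill$\Box$

\section{Solution to the problems for binary matrices}\label{sec.main}

We first state the three results. The following theorem answers Problem \ref{prob.1}, and is proved in Subsection \ref{subsec.main}.

\begin{theorem}\label{thm.main}
There is an absolute constant $C$ with the following property. If $n\geq2$ and $G$ is a finite abelian group such that
\begin{equation}\label{eq.main}
|G|\leq D(n)\exp\left(-C\rho(G)\log^2n\right),
\end{equation}
then $G$ is the cokernel of an $n\times n$ binary matrix.
\end{theorem}

\begin{rem} \textit{(On condition \eqref{eq.main}).}
{\rm
\begin{enumerate}
\item The condition $|G|\leq D(n)$ is necessary. It is not sufficient, even for cyclic groups: $D(7)=32$, but $19\notin\mS(7)$ \cite{Me71,Zi06}.
\item Some dependence on $\rho(G)$ is needed. The group $(\ZZ/2\ZZ)^{n+1}$ is far smaller than $D(n)$ for large $n$, and it is not the cokernel of an $n\times n$ matrix.
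\item The prime factors of $|G|$ play no role.
\end{enumerate}}
\end{rem}

The next theorem answers Problem \ref{prob.2}.

\begin{theorem}\label{thm.spectrum}
Let $C$ be as in Theorem \ref{thm.main} and let $n\geq2$. Every integer $N$ with $|N|\leq D(n)\exp(-C\log^2n)$ is the determinant of an $n\times n$ binary matrix. Consequently,
$$
D(n)\exp(-C\log^2n)<\gamma(n)\leq|\mS(n)|\leq2D(n)+1,
$$
and both $\gamma(n)$ and $|\mS(n)|$ are of the form $(\sqrt n/2)^ne^{o(n)}$.
\end{theorem}

{\bf Proof.} The zero matrix gives $N=0$. For $N\neq0$, apply Theorem \ref{thm.main} to $\ZZ/N\ZZ$, and exchange two rows if the sign is wrong. The displayed inequalities follow because $\{0,\dots,\gamma(n)-1\}\subseteq\mS(n)\subseteq[-D(n),D(n)]$. The last assertion follows from \eqref{eq.Dasym}.
\hfill$\Box$

\medskip

Our answer to Problem \ref{prob.3} is proved in Subsection \ref{subsec.size}.

\begin{theorem}\label{thm.size}
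Let $G$ be a finite abelian group and $L=\log|G|$. As $|G|\to\infty$, uniformly in $G$,
$$
\max\left\{\rho(G),\ \frac{2L}{\log L}\right\}\leq\mu(G)\leq(2+o(1))\frac{L}{\log L}+O(\rho(G)).
$$
In particular, $\mu(G)$ always has the order of magnitude of $\rho(G)+L/\log L$, and $\mu(G)=(2+o(1))L/\log L$ if $\rho(G)=o(L/\log L)$.
\end{theorem}

Before the proofs, we show that Corollary \ref{cor.reduction} and an explicit matrix already give the last assertion of Theorem \ref{thm.spectrum}.

\begin{example}\label{ex.paley}
{\rm
Let $q\geq7$ be a prime with $q\equiv3\pmod4$, and let $\theta(x)=\sum x^j$, where $j$ runs over the nonzero squares modulo $q$. Since $-1$ is not a square, multiplication by $\theta(x)+x^{-1}$ in $\ZZ[x]/(x^q-1)$ is represented by a binary circulant matrix $A$.

By the evaluation of Gauss sums, $\theta(\zeta)=(-1\pm\sqrt{-q})/2$ for each $q$th root of unity $\zeta\neq1$. Hence $(x-1)(\theta^2+\theta+(q+1)/4)=0$ in this ring. The group $\coker A$ is the quotient ring in which $\theta=-y$, where $y=x^{-1}$. It is generated as a ring by $y$, and $y$ satisfies the monic cubic equation $(y-1)(y^2-y+(q+1)/4)=0$. So $\rho(\coker A)\leq3$. Moreover, by Theorem \ref{thm.HP},
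$$
|\det A|=\prod_{\zeta^q=1}|\theta(\zeta)+\zeta^{-1}|\geq\frac{q+1}{2}\left(\frac{\sqrt{q+1}}{2}-1\right)^{q-1}=D(q)\,e^{-O(\sqrt q)}.
$$
Taking the largest such $q\leq n-160\log n$, Corollary \ref{cor.reduction} gives $\gamma(n)\geq(\sqrt n/2)^ne^{-o(n)}$.
}
\end{example}

\subsection{Proof of Theorem \ref{thm.main}}\label{subsec.main}

To compare with $D(n)$ for every $n$, we replace the matrix of Example \ref{ex.paley} by the one in the next proposition. The constants have not been optimized.

\begin{proposition}\label{prop.few}
There is an $n_0$ such that, for every $n\geq n_0$, some $n\times n$ binary matrix $A$ satisfies
$$
|\det A|\geq D(n)\exp(-60\log^2n)\qquad\text{and}\qquad\rho(\coker A)\leq211.
$$
\end{proposition}

The proof uses the following lemma, which is proved in Appendix \ref{sec.app}. For a binary row $x$ and a subspace $\mV\subseteq\FF_p^n$, we write $x\perp\mV$ if $xw=0$ in $\FF_p$ for all $w\in\mV$. Thus $x$ lies in the row space of $X$ modulo $p$ if and only if $x\perp\ker_pX$.

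\begin{lemma}\label{lem.prob}
Let $x$ be obtained from a fixed row $x^0\in\{0,1\}^n$ by changing each entry independently with probability $\varepsilon\leq1/2$. Let $\mV$ be a subspace of $\FF_p^n$ of dimension $c\geq1$, and let $s=|\supp\mV|$.
\begin{enumerate}
\item[\rm (i)] $\PP(x\perp\mV)\leq(1-\varepsilon)^c$.
\item[\rm (ii)] If $s\varepsilon\leq1/2$, then $\PP(x\perp\mV)\leq1-s\varepsilon/2$.
\item[\rm (iii)] If $\varepsilon=1/2$ and every nonzero vector of $\mV$ has weight at least $ct$, where $t$ is a positive integer, then $\PP(x\perp\mV)\leq(p^{-1}+t^{-1/2})^c$.
\end{enumerate}
\end{lemma}

We say that an $i\times n$ binary matrix $X$ is \textit{good} if it has rank $i$ over $\QQ$ and $\rank_pX\geq i-1$ for every prime $p$. The \textit{critical primes} of a good matrix are those with $\rank_pX=i-1$. The matrix with no rows is good and has no critical primes.

\begin{lemma}\label{lem.good}
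A good $i\times n$ matrix $X$ has at most $n^2$ critical primes. If a binary row $x$ lies outside the row space of $X$ over $\QQ$ and modulo each critical prime, then $\left[\begin{smallmatrix}X\\x\end{smallmatrix}\right]$ is good.
\end{lemma}

{\bf Proof.} Fix a nonzero minor of $X$ of order $i$. Its absolute value is at most $n!\leq2^{n^2}$, and every critical prime divides it. This proves the first claim. When $x$ is added, the rank modulo a critical prime rises to $i$. Modulo any other prime it was already $i$.
\hfill$\Box$

\medskip

{\bf Proof of Proposition \ref{prop.few}.} Throughout, $n$ is sufficiently large. Put
$$
\lambda=\log n,\qquad k=\lceil40\lambda\rceil,\qquad m=n-k,\qquad
\varepsilon_i=\frac{3\lambda}{n-i}+\frac{\lambda^2}{n}\quad(1\leq i\leq m).
$$
Then
\begin{equation}\label{eq.eps}
\frac1n\leq\varepsilon_i\leq\frac1{12}\qquad\text{and}\qquad\sum_{i=1}^m\varepsilon_i\leq4\lambda^2.
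\end{equation}
Let $A_0$ be a binary matrix with $|\det A_0|=D(n)$. We obtain $A_i$ from $A_{i-1}$ by replacing the $i$th row with a new binary row. Write $\Delta_i=|\det A_i|$, and let $X_i$ be formed by the first $i$ rows of $A_i$. These rows are not changed afterwards.

Let $\ell(x)$ be the determinant of $A_{i-1}$ with its $i$th row replaced by $x$. It is a linear form in $x$. Changing its sign if necessary, assume that the sum $\Lambda$ of its positive coefficients is at least the absolute value of the sum of its negative ones. Then
\begin{equation}\label{eq.ell}
\Lambda=\max_{x\in\{0,1\}^n}|\ell(x)|\geq\Delta_{i-1},
\end{equation}
and the absolute values of the coefficients of $\ell$ add up to at most $2\Lambda$.

\medskip

\underline{Step 1: the first $m$ rows.} For $i=1,\dots,m$, let $x^0$ be the binary row whose ones are in the positions of the positive coefficients of $\ell$. Obtain the new row $x$ by changing each entry of $x^0$ independently with probability $\varepsilon_i$. Each change lowers $\ell$ by the absolute value of the corresponding coefficient. So, conditionally on the previous choices,
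$$
\EE\,\ell(x)\geq(1-2\varepsilon_i)\Lambda.
$$

Define $Y_i=\Delta_i$ if $X_i$ is good, and $Y_i=0$ otherwise. Condition on previous choices for which $Y_{i-1}>0$. For every $p$ we have $\dim\ker_pX_{i-1}\geq n-i$. By Lemmas \ref{lem.prob}-(i) and \ref{lem.good}, the probability that $x$ lies in the row space of $X_{i-1}$ modulo some critical prime is at most
$$
n^2(1-\varepsilon_i)^{n-i}\leq n^2e^{-3\lambda}=1/n.
$$
Outside this event, $Y_i=|\ell(x)|$. Indeed, if $\ell(x)=0$ both sides vanish, and if $\ell(x)\neq0$ then $X_i$ is good by Lemma \ref{lem.good}. By \eqref{eq.eps} and \eqref{eq.ell}, the conditional expectation of $Y_i$ is at least
$$
(1-2\varepsilon_i)\Lambda-\Lambda/n\geq(1-3\varepsilon_i)Y_{i-1}\geq e^{-4\varepsilon_i}Y_{i-1}.
$$
The final bound also holds, trivially, when $Y_{i-1}=0$. Since $Y_0=D(n)$, we get
\begin{equation}\label{eq.EY}
\EE\,Y_m\geq D(n)\,e^{-16\lambda^2}.
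\end{equation}

\medskip

\underline{Step 2: null vectors of small weight.} Let $h=\lceil n/2\rceil\leq m$. For $i\leq h$ we have $\lambda^2/n\leq\varepsilon_i\leq2\lambda^2/n$. Fix a prime $p$ and a set $S\subseteq\{1,\dots,n\}$ of size $s$, with $200\leq s\leq\sqrt n$. Consider the decreasing sequence of subspaces
$$
\mV_i=\{w\in\ker_pX_i:\supp w\subseteq S\},\qquad0\leq i\leq h,
$$
and let $\mathcal E(p,S)$ be the event $\supp\mV_h=S$.

Define $Z_i=2^{\dim\mV_i}$ if $\supp\mV_i=S$, and $Z_i=0$ otherwise. Then $Z_0=2^s$ and $Z_i\leq Z_{i-1}$. Suppose that $Z_{i-1}\neq0$. As $s\varepsilon_i\leq1/2$, Lemma \ref{lem.prob}-(ii) shows that $\dim\mV_i<\dim\mV_{i-1}$ with conditional probability at least $s\varepsilon_i/2$. Thus the conditional expectation of $Z_i$ is at most $(1-s\varepsilon_i/4)Z_{i-1}$, and
$$
\PP(\mathcal E(p,S))\leq\EE\,Z_h\leq2^se^{-s\lambda^2/8}.
$$

Let $X'$ be formed by the columns of $X_h$ indexed by $S$. An index of $S$ belongs to $\supp\mV_h$ if and only if deleting its column does not lower $\rank_pX'$. The minors of $X'$ have absolute value at most $s!$, so all the primes $p>s!$ define the same event $\mathcal E(p,S)$. Hence each $S$ gives at most $s!\leq n^s$ different events. There are at most $n^s$ sets of size $s$. Therefore, the union $\mathcal E$ of all the events $\mathcal E(p,S)$ with $200\leq|S|\leq\sqrt n$ satisfies
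$$
\PP(\mathcal E)\leq\sum_{s\geq200}\left(2n^2e^{-\lambda^2/8}\right)^s\leq\sum_{s\geq200}e^{-s\lambda^2/10}\leq2e^{-20\lambda^2}.
$$
Since $Y_m\leq D(n)$ always, the event $\mathcal E$ contributes at most $2D(n)e^{-20\lambda^2}$ to the expectation in \eqref{eq.EY}. So there is an outcome outside $\mathcal E$ in which
\begin{equation}\label{eq.outcome}
X_m\text{ is good}\qquad\text{and}\qquad\Delta_m\geq D(n)\,e^{-17\lambda^2}.
\end{equation}
Fix this outcome.

For each prime $p$, let $T_p$ be the union of the supports of the vectors of $\ker_pX_h$ that have weight at most $\sqrt n$. We claim that $|T_p|<200$. As $\mathcal E$ does not occur, no union of supports of vectors of $\ker_pX_h$ has size in $[200,\sqrt n]$. In particular, each support in the definition of $T_p$ has size less than $200$. Add these supports one at a time. If the union so far has size less than $200$, the next one has size less than $400\leq\sqrt n$, and hence again less than $200$. This proves the claim. By the definition of $T_p$,
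\begin{equation}\label{eq.weight}
\text{every nonzero $w\in\ker_pX_h$ that vanishes on $T_p$ has weight greater than $\sqrt n$.}
\end{equation}

\medskip

\underline{Step 3: the rows $m+1,\dots,n-210$.} Let $m<i\leq n-210$, and assume that $X_{i-1}$ is good and $\Delta_{i-1}>0$. We find a new $i$th row for which $X_i$ is good and $\Delta_i\geq\Delta_{i-1}/(2n)$. Take $x$ uniformly at random in $\{0,1\}^n$.

By \eqref{eq.ell}, some coefficient of $\ell$ has absolute value at least $\Delta_{i-1}/n$. Conditioning on the entries of $x$ in the other positions, we see that
\begin{equation}\label{eq.half}
\PP\left(|\ell(x)|\geq\Delta_{i-1}/(2n)\right)\geq1/2.
\end{equation}

Let $p$ be a critical prime of $X_{i-1}$. The space $\ker_pX_{i-1}\subseteq\ker_pX_h$ has dimension at least $210$, so it contains a subspace of dimension $10$ whose vectors vanish on $T_p$. By \eqref{eq.weight}, Lemma \ref{lem.prob}-(iii) applies to this subspace with $t=\lfloor\sqrt n/10\rfloor$. Since $u+v\leq\max\{3u/2,3v\}$ for $u,v\geq0$, the probability that $x$ lies in the row space of $X_{i-1}$ modulo some critical prime is at most
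$$
\sum_{p\text{ critical}}\left(p^{-1}+t^{-1/2}\right)^{10}\leq\sum_{j\geq2}\left(\frac{3}{2j}\right)^{10}+3^{10}n^2t^{-5}\leq\frac1{10}+O(n^{-1/2})<\frac12.
$$
Together with \eqref{eq.half} and Lemma \ref{lem.good}, this gives the required row.

\medskip

Let $A=A_{n-210}$. Its first $n-210$ rows form a good matrix, so $\rank_pA\geq n-211$ for all $p$, and $\rho(\coker A)\leq211$ by \eqref{eq.rho}. Finally, \eqref{eq.outcome} and Step 3 give
$$
|\det A|\geq D(n)\,e^{-17\lambda^2}(2n)^{-k}\geq D(n)\,e^{-60\lambda^2}.
$$
\hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{thm.main}.} The trivial group is the cokernel of $I_n$, so let $\rho=\rho(G)\geq1$. Take $C=\max\{17000,3n_0\}$ and
$$
m=n-\lceil40(211+\rho)\log n\rceil\geq n-8500\rho\log n.
$$
From \eqref{eq.main} and $D(n)\leq n^n$ we obtain $C\rho\log n\leq n$. Hence $m\geq n/2\geq(C\log2)/2\geq n_0$. Let $A$ be the $m\times m$ matrix given by Proposition \ref{prop.few}. By \eqref{eq.D} and \eqref{eq.main},
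$$
|\det A|\geq D(n)\,n^{-(n-m)}\exp(-60\log^2n)\geq D(n)\exp(-8560\rho\log^2n)\geq|G|.
$$
The result follows from Corollary \ref{cor.reduction} with $g=211$.
\hfill$\Box$

\subsection{Proof of Theorem \ref{thm.size}}\label{subsec.size}

Theorem \ref{thm.core} spends about $\log n$ rows on each generator, which is too much when $\rho(G)$ is large. The next two lemmas avoid this cost by carrying out many multiplications at once.

\begin{lemma}\label{lem.sparse}
Let $T$ be a matrix of nonnegative integers with at most $N$ rows and $N$ columns, whose row and column sums are at most a positive integer $d$. Let $f$ be a column of different members of a program, one for each column of $T$. After $O(d^2\sqrt N)$ further steps, all the entries of $Tf$ are available.
\end{lemma}

{\bf Proof.} Consider the bipartite multigraph with $T_{ij}$ edges between row $i$ and column $j$. Put $\kappa=\lceil\sqrt N\rceil$ and $h=5d^2\kappa+1$. We colour the edges one at a time with $h$ colours. Let $S_{ij}$ be the number of colours that appear at both row $i$ and column $j$, but not on an edge joining them. We maintain two properties: each colour class is a matching with at most $\kappa$ edges, and $S_{ij}\leq1$ for all $i,j$.

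When an edge $(i,j)$ is to be coloured, exclude the following colours.
\begin{itemize}
\item Those already used $\kappa$ times. There are at most $Nd/\kappa\leq d\kappa$.
\item Those appearing at $i$ or at $j$. There are at most $2d$.
\item Those appearing at a column $j'$ with $S_{ij'}=1$, or at a row $i'$ with $S_{i'j}=1$. There are at most $d\kappa$ such columns and $d\kappa$ such rows, and so at most $2d^2\kappa$ such colours.
\end{itemize}
At least one colour remains. Using it increases $S$ by one in the positions $(i,j')$ and $(i',j)$, where $(i',j')$ runs over the earlier edges of that colour, and nowhere else. Those entries were zero, so both properties are preserved.

At the end, let $X$ be the binary incidence matrix of rows against colours, and $Y$ that of colours against columns. Then $XY=T+S$, and therefore
$$
Tf=X(Yf)+(J-S)f-Jf.
$$
Append the $h$ entries of $Yf$ and the form $-\sum_jf_j$, in $2h+1$ steps. Since $X$ and $J-S$ are binary, the entries of $Tf$ are available.
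\hfill$\Box$

\begin{lemma}\label{lem.hadamard}
Let $b=2^a$, and let $f_1,\dots,f_N$ be different members of a program. After at most
$(N+4b)\left(1+\frac{3a+2}{4b-1}\right)$
further steps, each $-bf_i$ is the sum of a set of new members.
\end{lemma}

{\bf Proof.} We use the binary form of Sylvester's Hadamard matrix. Index the rows and columns of $H$ by the $4b-1$ nonzero vectors of $\FF_2^{a+2}$, and let $H_{uv}\in\{0,1\}$ be the scalar product of $u$ and $v$. Each row has $2b$ ones and two different rows share $b$ ones, so $HH^T=bI+bJ$.

Divide the given members into groups of $4b-1$, filling the last group with zeros. For each group, written as a column $f$, append the entries of $z=-H^Tf$ in $4b-1$ steps. Append also $b\sigma$, where $\sigma$ is the sum of the entries of $f$. By repeated doubling this takes $2+3a$ steps. Then $(Hz)_i+b\sigma=-bf_i$. There are at most $(N+4b)/(4b-1)$ groups, which gives the bound.
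\hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{thm.size}.} Write $\rho=\rho(G)$ and $\mu=\mu(G)$. Clearly $\mu\geq\rho$. By \eqref{eq.D}, $2L\leq\mu\log\mu$. If $\log L\geq2$, this rules out $\mu<2L/\log L\leq L$. This proves the lower bound.

For the upper bound, let $\nu=\rho+L/\log L$, which tends to infinity with $|G|$. Let $\beta$ be the largest power of $2$ not exceeding $\nu^{1/5}/\log\nu$, and put $b=\beta^5$. Then $b\to\infty$, $b=o(\nu)$, and $\log b\geq(1-o(1))\log L$.

Write $G$ as a direct sum of $\rho$ cyclic groups. For a summand of order $s$, let $s=\sum_{j=1}^ra_jb^{r-j}$ be its expansion in base $b$. Take $r$ variables $y,x_2,\dots,x_r$ and the $r$ forms
\begin{equation}\label{eq.horner}
(a_jy+x_{j+1})-bx_j,\qquad1\leq j\leq r,\qquad\text{where }x_1=x_{r+1}=0.
\end{equation}
If these forms are set equal to zero, the first $r-1$ relations eliminate $x_2,\dots,x_r$, and the last one becomes $sy=0$. So their coefficient matrix has cokernel $\ZZ/s\ZZ$. The direct sum $M$ of these $\rho$ matrices has cokernel $G$, and its size is
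$$
N\leq\rho+L/\log b\leq(1+o(1))\nu.
$$
We make all the forms \eqref{eq.horner} available in four stages.

\begin{enumerate}
\item Append $\beta y,\dots,\beta^4y$ for each of the $\rho$ variables $y$. Four applications of Lemma \ref{lem.sparse} with $T=\beta I_\rho$ do this in $O(\rho+\beta^2\sqrt\rho)=O(\rho)+o(\nu)$ steps.

\item Divide the forms \eqref{eq.horner} of each summand into batches of $\lceil\log\nu\rceil$ forms, the last batch possibly being smaller. For each batch, append its own copies of $y,\beta y,\dots,\beta^4y$. There are at most $\rho+N/\log\nu$ batches, so this takes $O(\rho)+o(\nu)$ steps.

\item Expand each $a_j<\beta^5$ in base $\beta$. This expresses $a_jy+x_{j+1}$ as a combination, with nonnegative integer coefficients less than $\beta$, of $x_{j+1}$ and the five copies that belong to its batch. The matrix of all these coefficients has $O(\nu)$ rows and columns, and its row and column sums are at most $5\beta\lceil\log\nu\rceil=O(\nu^{1/5})$. By Lemma \ref{lem.sparse}, all the forms $a_jy+x_{j+1}$ are available after $O(\nu^{9/10})$ steps.

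\item Apply Lemma \ref{lem.hadamard} to the variables $x_j$ of all the summands together. After at most $(1+o(1))\nu$ steps, each $-bx_j$ is a sum of members that were not used in the previous stages.
\end{enumerate}

By Lemma \ref{lem.program},
$$
\mu\leq N+(1+o(1))\nu+O(\rho)\leq(2+o(1))\frac{L}{\log L}+O(\rho).
$$
\hfill$\Box$

\section{Results for sign matrices}\label{sec.sign}

The results for sign matrices follow through a classical correspondence \cite{Wi46}, which we state for invariant factors.

\begin{lemma}\label{lem.sign}
Let $n\geq2$. The lists of invariant factors of the nonsingular $n\times n$ sign matrices are exactly the lists $1,2s_1,\dots,2s_{n-1}$, where $s_1,\dots,s_{n-1}$ are the invariant factors of a nonsingular binary matrix of size $n-1$.
\end{lemma}

{\bf Proof.} After changing the signs of some rows and columns, the first row and the first column of a sign matrix consist of ones. The remaining block is $J-2A$ with $A$ binary, and every binary $A$ occurs in this way. Subtracting the first row from the others, and then clearing the rest of the first row by column operations, gives $[1]\oplus(-2A)$.
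\hfill$\Box$

\medskip

In particular, the largest determinant of an $n\times n$ sign matrix is $D_\pm(n)=2^{n-1}D(n-1)$.

\begin{theorem}\label{thm.sign}
Let $n\geq3$ and let $C$ be as in Theorem \ref{thm.main}. Let $\alpha_1\mid\dots\mid\alpha_n$ be positive integers, exactly $\rho$ of which are greater than $2$.

If they are the invariant factors of an $n\times n$ sign matrix, then $\alpha_1=1$, $\alpha_2$ is even, and $\alpha_1\cdots\alpha_n\leq D_\pm(n)$.

Conversely, they are the invariant factors of such a matrix if $\alpha_1=1$, $\alpha_2$ is even, and $\alpha_1\cdots\alpha_n\leq D_\pm(n)\exp(-C\rho\log^2n)$.
\end{theorem}

{\bf Proof.} The necessity follows from Lemma \ref{lem.sign}. For the converse, apply Theorem \ref{thm.main} in size $n-1$ to the group with invariant factors $\alpha_2/2,\dots,\alpha_n/2$, and then use Lemma \ref{lem.sign}.
\hfill$\Box$

\begin{theorem}\label{thm.signdet}
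Let $n\geq3$. An integer $N$ with $|N|\leq D_\pm(n)\exp(-C\log^2n)$ is the determinant of an $n\times n$ sign matrix if and only if $2^{n-1}$ divides $N$. The number of distinct determinants of $n\times n$ sign matrices is $(\sqrt n/2)^ne^{o(n)}$.
\end{theorem}

{\bf Proof.} The set of these determinants contains $0$ and is closed under a change of sign. By Lemma \ref{lem.sign}, it equals $2^{n-1}\mS(n-1)$. Apply Theorem \ref{thm.spectrum}.
\hfill$\Box$

\section{Conclusions and open problems}\label{sec.concl}

We have proved that the determinants of $n\times n$ binary matrices fill an interval that reaches the maximal determinant up to a factor $\exp(O(\log^2n))$. A bounded number of invariant factors can be prescribed in the same range. We have also found the order of magnitude of the least size of a binary matrix with any given finite cokernel.

Three questions are not answered here. The first is whether $\gamma(n)\geq cD(n)$ for an absolute constant $c>0$. Bordering a fixed matrix cannot be done with far fewer rows than we use: a border of width $k\leq n$ can be filled in only $2^{O(kn)}$ ways, so $k$ must be at least of order $\log n$ to produce $n^{(1/2-o(1))n}$ values. The second is the asymptotic value of $\mu(G)$ when $\rho(G)$ is comparable to $\log|G|/\log\log|G|$ or larger, where Theorem \ref{thm.size} gives only the order of magnitude. The third is whether Theorem \ref{thm.spectrum} has an analogue for symmetric binary matrices. Neither the replacement of rows in Proposition \ref{prop.few} nor the border in Theorem \ref{thm.core} preserves symmetry.

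\begin{appendices}
\section{A probabilistic lemma}\label{sec.app}

Part (i) of Lemma \ref{lem.prob} is the biased form of an observation of Odlyzko \cite{Od88}, and part (iii) uses the Fourier method of Hal\'asz \cite{Ha77}. We include the proofs for completeness. Call a set of $c=\dim\mV$ positions a \textit{basic set} if the projection of $\mV$ onto those coordinates is bijective.

\medskip

{\bf Proof of Lemma \ref{lem.prob}.} (i) Let $I$ be a basic set. For each $j\in I$ there is a vector of $\mV$ whose restriction to $I$ is $e_j$. Hence, once the entries of $x$ outside $I$ are fixed, the condition $x\perp\mV$ determines each $x_j$ with $j\in I$ modulo $p$. These $c$ entries are independent, and each takes a given value modulo $p$ with probability at most $1-\varepsilon$.

(ii) Note that $(1-\varepsilon)^s\geq1-s\varepsilon\geq1/2$. If $x^0\perp\mV$, then $x\not\perp\mV$ whenever exactly one entry in $\supp\mV$ is changed. This has probability $s\varepsilon(1-\varepsilon)^{s-1}\geq s\varepsilon/2$. If $x^0\not\perp\mV$, then $x\not\perp\mV$ whenever no entry in $\supp\mV$ is changed. This has probability at least $1/2\geq s\varepsilon/2$.

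(iii) If fewer than $ct$ positions are removed, the projection of $\mV$ onto the remaining ones is injective, and so they contain a basic set. Thus we can choose $t$ disjoint basic sets $I_1,\dots,I_t$, one after another. For $w\in\mV$, put $F_r(w)=\prod_{j\in I_r}|\cos(\pi w_j/p)|$. Let $w$ be uniform in $\mV$. The row $x$ is uniform in $\{0,1\}^n$, so the orthogonality of characters and H\"older's inequality give
$$
\PP(x\perp\mV)=\EE_w\EE_x\,e^{2\pi\mathrm{i}\,xw/p}\leq\EE_w\prod_{j=1}^n|\cos(\pi w_j/p)|\leq\EE_w\prod_{r=1}^tF_r(w)\leq\prod_{r=1}^t\left(\EE_wF_r(w)^t\right)^{1/t}.
$$
The entries of $w$ in a basic set are independent and uniform in $\FF_p$. Hence the right hand side equals $\tau^c$, where $\tau=p^{-1}\sum_{u\in\FF_p}|\cos(\pi u/p)|^t$. Choose representatives with $|u|\leq p/2$ and use $\cos y\leq e^{-y^2/2}$ for $|y|\leq\pi/2$. Comparing the terms with $u\neq0$ with an integral, we obtain
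$$
\tau\leq\frac1p+\int_{-\infty}^{\infty}e^{-\pi^2ty^2/2}\,dy=\frac1p+\sqrt{\frac{2}{\pi t}}\leq\frac1p+\frac1{\sqrt t}.
$$
\hfill$\Box$

\end{appendices}

\end{document}
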